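\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[dvipsnames]{xcolor}
\usepackage[colorlinks,linkcolor=RoyalBlue,citecolor=RubineRed]{hyperref}

\newcommand{\defin}[1]{\emph{\textcolor{ForestGreen}{#1}}}
\let\leq\leqslant
\let\geq\geqslant
\let\epsilon\varepsilon
\let\phi\varphi
\DeclareMathOperator{\WReach}{WReach}
\DeclareMathOperator{\SReach}{SReach}
\DeclareMathOperator{\wcol}{wcol}
\DeclareMathOperator{\scol}{scol}
\DeclareMathOperator{\len}{len}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title{Centered colorings of graphs with polynomial coloring numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A vertex coloring of a graph $G$ is $p$-centered if every connected subgraph receives more than $p$ colors or has a color that occurs exactly once, and $\chi_p(G)$ is the least number of colors in such a coloring.
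We determine how fast $\chi_p$ can grow in a class whose generalized coloring numbers are polynomial.
For every $\epsilon>0$, we construct a class with polynomial weak coloring numbers that requires $2^{p^{1-\epsilon}}$ colors, and a class with polynomial strong coloring numbers that requires $2^{p^{2-\epsilon}}$ colors.
Greedy coloring gives upper bounds of $2^{\mathcal O(p)}$ and $2^{\mathcal O(p^2)}$, so the exponents $1$ and $2$ are optimal.
In particular, polynomial weak coloring numbers do not imply polynomial centered chromatic numbers.
We also show that if the radius in Zhu's inequality $\chi_p(G)\leq\wcol_{2^{p-1}}(G)$ is decreased by one, then no polynomial bound holds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, graphs are finite and have no loops or parallel edges.
Fix a graph $G$, a linear ordering $\sigma$ of its vertices, and a real number $r\geq0$.
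A vertex $u$ is \defin{weakly $r$-reachable} from a vertex $v$ if $u$ is the smallest vertex on some $v$--$u$ path of length at most $r$.
It is \defin{strongly $r$-reachable} from $v$ if this path can be chosen so that, in addition, all its internal vertices are greater than $v$.
We write $\WReach_r[G,\sigma,v]$ and $\SReach_r[G,\sigma,v]$ for the sets of such vertices $u$, and $\wcol_r(G,\sigma)$ and $\scol_r(G,\sigma)$ for the largest sizes of these sets over all $v$.
The \defin{weak} and \defin{strong coloring numbers} of $G$ are
\[
\wcol_r(G)=\min_\sigma\wcol_r(G,\sigma)
\qquad\text{and}\qquad
\scol_r(G)=\min_\sigma\scol_r(G,\sigma).
\]
For a positive integer $p$, a coloring of $V(G)$ is \defin{$p$-centered} if every connected subgraph with at most $p$ colors has a color that occurs in it exactly once.
The \defin{$p$-centered chromatic number} $\chi_p(G)$ is the least number of colors in such a coloring.
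Any $p$ color classes of a $p$-centered coloring induce a subgraph of treedepth at most $p$, and hence of treewidth less than $p$.

The coloring numbers are due to Kierstead and Yang~\cite{KY03}, and $p$-centered colorings to Ne\v{s}et\v{r}il and Ossona de Mendez, see~\cite{NO08}.
Each of the three families of parameters characterizes classes of bounded expansion~\cite{NO08,Zhu09}, and their growth rates govern the running times of algorithms on these classes; see the survey of Siebertz~\cite{Sie25}.
In many natural classes the coloring numbers are polynomial in $r$.
This holds for proper minor-closed classes~\cite{HOQRS17} and for touching graphs of balls in $\mathbb R^d$~\cite{DPUY22}.
For touching graphs of unit balls, and for $d$-dimensional grids, Micek and Ueckerdt~\cite{MU26} recently showed that the strong coloring numbers grow as $\Theta_d(r^{d-1})$.
We ask what such polynomial bounds imply for centered colorings.

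The known results suggest that $\chi_p$ should not be much larger than $\wcol_p$.
On graphs of treewidth at most $t$, both have maximum exactly $\binom{p+t}{t}$~\cite{GKRSS18,PS21,DFMS21}.
On outerplanar graphs, both grow as $\Theta(p\log p)$~\cite{DFMS21,JM22}.
Hodor, La, Micek, and Rambaud~\cite{HLMR26} treat the two parameters together and determine them within a factor $\mathcal O(p)$ in every proper minor-closed class.
On graphs of bounded degree, $\chi_p$ is even linear in $p$~\cite{DFMS21}.
Dubois, Joret, Perarnau, Pilipczuk, and Pitois~\cite{DJPPP20} found a class of polynomial expansion that requires $2^{\Omega(\sqrt p)}$ colors, but it is based on the subdivided graphs of Grohe et al.~\cite{GKRSS18}, whose weak coloring numbers are superpolynomial too.
On the other hand, the general bound of Zhu~\cite{Zhu09},
\begin{equation}\label{eq:zhu}
\chi_p(G)\leq\wcol_{2^{p-1}}(G),
\end{equation}
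gives only $\chi_p\leq2^{\mathcal O(p)}$ when the weak coloring numbers are polynomial.
A variant of his argument, included in Section~\ref{sec:upper}, gives $\chi_p\leq2^{\mathcal O(p^2)}$ when the strong coloring numbers are polynomial.

We prove that both of these bounds have the right exponent.

\begin{thm}\label{thm:main}
For every $\epsilon\in(0,1)$ there is a constant $c$ such that the following hold for every sufficiently large integer $p$.
\begin{enumerate}
\item There is a graph $G$ with $\wcol_r(G)\leq5r^c$ for all $r\geq1$ and
\[
\chi_p(G)>2^{p^{1-\epsilon}}.
\]
Moreover, in every coloring of $G$ with at most $2^{p^{1-\epsilon}}$ colors, some $p$ color classes induce a subgraph of treewidth greater than $2^{p^{1-\epsilon}}$.
\item There is a graph $G$ with $\scol_r(G)\leq5r^c$ for all $r\geq1$ and
\[
\chi_p(G)>2^{p^{2-\epsilon}}.
\]
\end{enumerate}
\end{thm}

Since $c$ does not depend on $p$, the graphs in~(i) form a class with polynomial weak coloring numbers that has neither centered nor low treewidth colorings with polynomially many colors.
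Polynomial strong coloring numbers imply polynomial expansion (see~\cite{Sie25}), so~(ii) raises the lower bound of~\cite{DJPPP20} from $2^{\Omega(\sqrt p)}$ to $2^{p^{2-\epsilon}}$.
We do not know whether the bounds $2^{\Omega(p)}$ and $2^{\Omega(p^2)}$ can be attained.

A simpler form of the construction shows that, for fixed $p\geq2$, the radius in~\eqref{eq:zhu} is exactly the least $r$ for which $\chi_p$ is bounded by a polynomial in $\wcol_r$.

\begin{thm}\label{thm:radius}
For all integers $p\geq2$ and $N\geq1$ there is a graph $G$ with
\[
\wcol_{2^{p-1}-1}(G)\leq(2^p\ln N+3)^{p-1}
\qquad\text{and}\qquad
\chi_p(G)>N.
\]
\end{thm}

In the other direction, Section~\ref{sec:upper} shows that $\chi_p(G)\leq(p+2)^{\wcol_{2p}(G)}$.
So a linear radius suffices if one accepts an exponential bound.

The proofs force any coloring to use few colors on paths that are very long.
A single subdivided edge cannot do this, because it can be colored periodically.
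We therefore let one path serve as the subdivision of $m$ edges, taken from $m$ different copies of a graph.
When $m$ is large, the colors on the path cannot carry information about all of these edges, and in some copy almost all edges can be represented by paths that use the same few colors.
The copies are nested so that sharing creates no shortcuts that matter for the coloring numbers.
Each repetition of this step multiplies the lengths of the paths, but increases the number of colors on them only additively.

The counting that finds the good copy resembles round elimination in communication complexity~\cite{MNSW98}.
The starting graph for Theorem~\ref{thm:main}(ii) is an instance of the scaffolding construction of Dvo\v{r}\'ak, Pek\'arek, Ueckerdt, and Yuditsky~\cite{DPUY22}, and duplicating colors by means of twins is the device used in the lower bounds of~\cite{DFMS21,DJPPP20}.

\section{Proofs}\label{sec:proofs}

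We write $[n]=\{1,\dots,n\}$.
Every sequence is a \defin{prefix} of itself, and its other prefixes, including the empty one, are \defin{proper}.
We write $|s|$ for the length of a sequence $s$, and $se$ for $s$ followed by the entry $e$.
Some auxiliary graphs have positive edge lengths.
In that case the length $\len(P)$ of a path $P$ is the sum of its edge lengths, and reachability refers to this length.
Unspecified lengths are equal to $1$.

Let $Q$ be a graph with edge lengths and a vertex ordering $\sigma$.
Let $F$ be a nonempty set of edges of $Q$, each having one end designated as its \defin{tail} and the other as its \defin{head}.
Let $P$ be a path with edge lengths, possibly a single vertex, and let $m$ be a positive integer.
The \defin{shared subdivision} $Q'=\Gamma(Q,F,P,m)$ consists of
\begin{enumerate}
\item a copy $Q_s$ of the spanning subgraph $Q-F$, for every sequence $s$ of elements of $F$ with $0\leq|s|<m$;
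\item a copy $P_x$ of $P$, for every $x\in F^m$; and
\item for every $x\in F^m$ and every nonempty prefix $se$ of $x$, two edges of length $1$, called \defin{links}: one joins the first vertex of $P_x$ to the tail of $e$ in $Q_s$, and the other joins the last vertex of $P_x$ to the head of $e$ in $Q_s$.
\end{enumerate}
The graphs $Q_s$ and $P_x$ are the \defin{pieces} of $Q'$, with \defin{indices} $s$ and $x$.
We obtain an ordering $\sigma'$ of $V(Q')$ by listing the pieces by increasing length of index, and ordering each $Q_s$ according to $\sigma$.
All remaining choices are arbitrary.
The following is immediate from the definition.

\begin{obs}\label{obs:subdivision}
Let $|s|<m$ and $Z\subseteq F$.
For each $e\in F\setminus Z$, choose $x(e)\in F^m$ with prefix $se$.
Then $Q_s$, the paths $P_{x(e)}$, and the links between these paths and $Q_s$ form a subdivision of $Q-Z$.
\end{obs}

Our first lemma describes the effect of a shared subdivision on the coloring numbers.

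\begin{lemma}\label{lem:step}
Suppose that every edge of $F$ has length $\len(P)+2$.
Suppose also that $P$ is a single vertex, or that no component of $Q-F$ contains both a head and a tail of edges of $F$.
Let $\rho\geq0$, and let $B$ be the maximum of $|\WReach_\rho[Q,\sigma,a]|$ over all ends $a$ of edges of $F$.
Then
\begin{align*}
\wcol_\rho(Q',\sigma')&\leq\max\{\wcol_\rho(Q,\sigma),|V(P)|\}+2mB,\\
\scol_\rho(Q',\sigma')&\leq\max\{\scol_\rho(Q,\sigma),|V(P)|\}+2m.
\end{align*}
\end{lemma}

\begin{proof}
For an index $s$, let $D_s$ be the subgraph of $Q'$ induced by the pieces whose indices have prefix $s$.
A vertex outside $D_s$ with a neighbor in $D_s$ is an end of $e$ in $Q_{s'}$, for some prefix $s'e$ of $s$.
So there are at most $2m$ such vertices, and they are smaller than all vertices of $D_s$.

We claim that for every path $R$ in $D_s$ with both ends in $Q_s$, the vertices of $R$ that lie in $Q_s$ form, in the same order, a path of length at most $\len(R)$ in $Q$.
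The graph $D_s-V(Q_s)$ is the disjoint union of the graphs $D_{se}$ with $e\in F$.
Hence a subpath of $R$ between two consecutive visits to $Q_s$ is either an edge of $Q_s$, or runs through some $D_{se}$ and joins the two ends of $e$.
We need to check that in the second case its length is at least $\len(P)+2$.
If $P$ is a single vertex, this holds because the subpath contains two links.
Otherwise, define a function $f$ on $V(Q')$ as follows.
On each copy of a component of $Q-F$, let $f=\len(P)+2$ if the component contains a head, and $f=0$ if it does not.
On $P_x$, let $f$ be one more than the distance along $P_x$ from its first vertex.
Along any edge, $f$ changes by at most the length of that edge.
As $f=0$ on tails and $f=\len(P)+2$ on heads, the claim follows.

Now let $v$ be a vertex of the piece with index $t$.
Let $R$ witness that $u\in\WReach_\rho[Q',\sigma',v]$, and let $s$ be the index of the piece containing $u$.
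No vertex of $R$ is smaller than $u$, so $R$ lies in $D_s$, and $s$ is a prefix of $t$.
By the claim, the case $s=t$ accounts for at most $\max\{\wcol_\rho(Q,\sigma),|V(P)|\}$ vertices $u$.
If $se$ is a prefix of $t$, then $R$ first enters $Q_s$ at an end $a$ of $e$, and by the claim $u$ is a copy of a vertex in $\WReach_\rho[Q,\sigma,a]$.
Thus each of the at most $m$ proper prefixes of $t$ accounts for at most $2B$ vertices.

Finally, let $R$ witness that $u\in\SReach_\rho[Q',\sigma',v]$.
Then $R-u$ lies in $D_t$.
There are at most $2m$ choices for $u$ outside $D_t$.
If $u$ lies in $D_t$, then it lies in the piece containing $v$, as it is not greater than $v$.
By the claim, this accounts for at most $\max\{\scol_\rho(Q,\sigma),|V(P)|\}$ vertices.
\end{proof}

The case where $P$ is a single vertex already gives the second theorem.

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
Let $t=2^{p-1}$ and $m=\lfloor t\ln N\rfloor+1$.
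Let $G_0=K_{2N+1}$, and let $G_{i+1}=\Gamma(G_i,E(G_i),K_1,m)$ for $0\leq i\leq p-2$, with heads and tails chosen arbitrarily.
Applying Lemma~\ref{lem:step} with length $2$ on the edges of $G_i$ gives $\wcol_r(G_{i+1})\leq(2m+1)\wcol_{r/2}(G_i)$.
Hence $G=G_{p-1}$ satisfies
\[
\wcol_{t-1}(G)\leq(2m+1)^{p-1}\leq(2^p\ln N+3)^{p-1}.
\]

Consider a coloring of $G_{i+1}$ with $N$ colors.
For an index $s$, let $C(s)$ be the set of colors of the vertices $P_x$ such that $x$ has prefix $s$.
Choose a longest $s$ with $|C(s)|\leq(1-1/t)^{|s|}N$.
The empty sequence satisfies this inequality, and $|s|<m$ because $(1-1/t)^mN<1$.
For every edge $e$ of $G_i$, we have $C(se)\subseteq C(s)$ and $|C(se)|>(1-1/t)|C(s)|$.
So any $t$ of the sets $C(se)$ have a common color.
Color $G_i$ according to its copy with index $s$.
By Observation~\ref{obs:subdivision}, every path in $G_i$ with at most $t$ edges appears in $G_{i+1}$ with the same colors on its vertices, with each edge subdivided once, and with all new vertices of one color.

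Starting from any coloring of $G$ with $N$ colors, we obtain in this way colorings of $G_{p-2},\dots,G_0$.
In $G_0$ there is a monochromatic path with two edges.
By induction, $G_i$ contains a path with $2^{i+1}$ edges and at most $i+1$ colors, each occurring at least twice.
For $i=p-1$, this shows that the coloring of $G$ is not $p$-centered.
\end{proof}

We turn to the construction for Theorem~\ref{thm:main}.
Fix integers $k\geq2$ and $b\geq64$, and put
\[
K=2^k,\qquad h=b^k,\qquad z=4b^2,\qquad m=32bh^4z^2,\qquad c=2K(4k+7).
\]
Note that $3m\leq b^{4k+7}$, and that $c$ does not depend on $b$.

Every edge will have a \defin{type} in $\{0,\dots,h\}$.
We first define paths $S_0,\dots,S_{h-1}$.
The path $S_0$ is a single edge of type $0$.
For $i\geq1$, the path $S_i$ is the concatenation of a copy of $S_{\lfloor i/K\rfloor}$, a path $y_0y_1\dots y_{2b}$, and another copy of $S_{\lfloor i/K\rfloor}$.
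The edges of $y_0y_1\dots y_{2b}$ are the \defin{middle edges} of $S_i$.
They have type $i$, and the head of each of them is its end with odd subscript.
We have
\[
|E(S_i)|+2b=2\bigl(|E(S_{\lfloor i/K\rfloor})|+2b\bigr),
\]
and this recursion reaches $S_0$ in fewer than $1+\log_Kh=1+\log_2b$ steps.
So $|E(S_i)|+2b<2b(2b+1)$, and $S_i$ has at most $z$ vertices.
Edges of type $0$ have length $1$, and edges of type $j\geq1$ have length $\len(S_{j-1})+2$.
By induction,
\begin{equation}\label{eq:length}
\len(S_i)\geq b^i.
\end{equation}

Let $H$ be a bipartite graph with at least one edge and with a vertex ordering $\sigma_h$.
Let $H_h$ be the graph $H$ with all edges of type $h$ and all heads on the same side.
For $j=h,\dots,1$, let $F_j$ be the set of edges of type $j$ in $H_j$, and let
\[
H_{j-1}=\Gamma(H_j,F_j,S_{j-1},m),
\]
with the resulting ordering $\sigma_{j-1}$.
Copied edges keep their types, heads, and tails, and links have type $0$.
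Thus all edges of $H_j$ have type at most $j$, and $F_j$ is nonempty.
Finally, let \defin{$G(H)$} be obtained from $H_0$ by replacing each edge with a path of $b$ edges of length $1$.

\begin{lemma}\label{lem:numbers}
The following hold for all $r\geq1$.
\begin{enumerate}
\item If $|V(H)|\leq b^h$, then $\wcol_r(G(H))\leq5r^c$.
\item If $\scol_\rho(H,\sigma_h)\leq b^{h-1}$ for all $\rho$, then $\scol_r(G(H))\leq5r^c$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that for $1\leq j<h$, every edge of $F_j$ is a middle edge of a copy of $S_j$ whose internal vertices have degree $2$ in $H_j$.
By the recursive definition, every edge of type $j$ in a path $S_i$ is a middle edge of a subpath that is a copy of $S_j$.
When $S_i$ is introduced as a piece $P_x$, the internal vertices of this subpath have degree $2$.
The later steps leading to $H_j$ make copies, delete edges of types greater than $j$, and attach links to the ends of the deleted edges.
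So in each copy, the subpath and the degrees of its internal vertices are unchanged.
This proves the claim.

It follows that the head of an edge of $F_j$ is isolated in $H_j-F_j$ and is not a tail.
The same is true for $j=h$.
Hence Lemma~\ref{lem:step} applies to every step.
Fix $\rho\geq1$.

Suppose that $|V(H)|\leq b^h$.
Let $q=\lfloor\log_b\rho\rfloor+1$, so that $\rho<b^q\leq b\rho$, and let $A_j=\max\{z,\wcol_\rho(H_j,\sigma_j)\}$.
By Lemma~\ref{lem:step}, we have $A_{j-1}\leq3mA_j$ for all $j$.
If $Kq>h$, this gives $A_0\leq(3m)^hb^h\leq(3m)^{2Kq}$.
Assume now that $Kq\leq h$.
By~\eqref{eq:length}, the edges of $H_h$ are longer than $\rho$, so $A_h=z$.
For $Kq\leq j<h$, we have $\len(S_{\lfloor j/K\rfloor})\geq b^q>\rho$.
So a path of length at most $\rho$ that starts at an end of an edge of $F_j$ stays in the copy of $S_j$ given by the claim.
Therefore Lemma~\ref{lem:step} applies with $B\leq z$ whenever $j\geq Kq$, and gives $A_{j-1}\leq A_j+2mz$.
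Hence $A_{Kq}\leq3mzh\leq(3m)^2$, and $A_0\leq(3m)^{Kq+2}$.
In both cases,
\begin{equation}\label{eq:weak}
\wcol_\rho(H_0,\sigma_0)\leq(3m)^{2Kq}\leq b^{qc}\leq(b\rho)^c.
\end{equation}

Under the assumption of~(ii), we have $\scol_\rho(H_h,\sigma_h)\leq\rho$, because the edges of $H_h$ are longer than $b^{h-1}$.
So Lemma~\ref{lem:step} gives
\begin{equation}\label{eq:strong}
\scol_\rho(H_0,\sigma_0)\leq\rho+z+2mh\leq(b\rho)^c.
\end{equation}

Order the vertices of $G(H)$ by $\sigma_0$, followed by the subdivision vertices.
A subdivision vertex is weakly reachable only along the subdivided edge that contains it, and a path witnessing strong reachability from a subdivision vertex stays within its subdivided edge.
Hence
\begin{align*}
\wcol_r(G(H))&\leq2r+1+2\wcol_{r/b}(H_0,\sigma_0),\\
\scol_r(G(H))&\leq\max\{2r+1,\scol_{r/b}(H_0,\sigma_0)\}.
\end{align*}
For $r<b$, the coloring numbers on the right are equal to $1$.
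For $r\geq b$, we apply~\eqref{eq:weak} and~\eqref{eq:strong} with $\rho=r/b$.
\end{proof}

The next lemma is the main step.
It finds, in any coloring of $G(H)$, a subdivision of almost all of $H$ whose paths use nearly the same colors.
A \defin{weighting} of a graph assigns a nonnegative real number to each edge, and the weight of a set of edges is the sum over its elements.
The path representing an edge in a subdivision includes its two ends.

\begin{lemma}\label{lem:colors}
Let $G(H)$ be colored with $N\leq2^{h^2}$ colors, and let $\mu$ be a weighting of $H$ of total weight at most $hz$.
Then there are a set $Y\subseteq E(H)$ with $\mu(Y)<1$, a set $C$ of at most $8b^{k+3}$ colors, and a subdivision of $H-Y$ in $G(H)$ in which the path representing each edge has at most $2b$ colors outside $C$.
\end{lemma}

\begin{proof}
Let $\delta=1/(4h)$.
Put $T_h=hz$ and $T_{j-1}=(T_j+z)/(1-\delta)^2$ for $j\in[h]$.
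Since $(1-\delta)^{2h}\geq1/2$, we have $T_j\leq4hz$ for all $j$.
We prove the following statement by induction on $j$, for $0\leq j\leq h$.
\begin{quote}
For every weighting $\mu$ of $H_j$ of total weight at most $T_j$, there are a set $Y$ of edges of positive type with $\mu(Y)<1$, a set $C$ of at most $2bzj$ colors, and a subdivision of $H_j-Y$ in $G(H)$ such that each edge of type $0$ is represented by a path with $b$ edges, and each representing path has at most $2b$ colors outside $C$.
\end{quote}
The case $j=h$ implies the lemma.
For $j=0$, we take $Y=C=\emptyset$ and the subdivision $G(H)$ itself.

Let $j\geq1$, and let $\mu$ be given.
Write $F=F_j$, and let $Q_s$ and $P_x$ denote the pieces of $H_{j-1}$.
Choose a probability distribution $\nu$ on $F$ with $\mu(e)\leq T_j\nu(e)$ for all $e\in F$, and let $\nu^m$ be the product distribution on $F^m$.
For $x\in F^m$, we define a weighting $\mu_x$ of $H_{j-1}$.
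Each edge of $P_x$ has weight $1$.
For each of the $m$ proper prefixes $s$ of $x$ and each edge $f$ of $H_j-F$, the copy of $f$ in $Q_s$ has weight $\mu(f)/m$.
All other edges have weight $0$.
The total weight of $\mu_x$ is at most $T_j+z$, so we can apply the induction hypothesis to
\[
\mu'=(1-\delta)^{-2}\sum_{x\in F^m}\nu^m(x)\,\mu_x.
\]
We obtain sets $Y'$ and $C'$, and a subdivision of $H_{j-1}-Y'$.

Since $\mu'(Y')<1$, the expectation of $\mu_x(Y')$ is less than $(1-\delta)^2$.
By Markov's inequality, with probability at least $\delta$ we have
\begin{equation}\label{eq:light}
\mu_x(Y')<1-\delta.
\end{equation}
If $x$ satisfies~\eqref{eq:light}, then $P_x$ has no edge in $Y'$, and the path representing $P_x$ has at most $2bz$ colors outside $C'$.
By the pigeonhole principle, there are a set $C\supseteq C'$ with $|C|\leq|C'|+2bz$ and a set $X$ of sequences satisfying~\eqref{eq:light} such that
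\begin{equation}\label{eq:dense}
\nu^m(X)\geq\delta N^{-2bz}\geq\frac{2^{-2bh^2z}}{4h}>\exp(-2bh^2z),
\end{equation}
and, for every $x\in X$, the path representing $P_x$ uses only colors from $C$.
We may assume that $\nu^m(x)>0$ for all $x\in X$.

Let $s$ be a proper prefix of a member of $X$.
Let $Y_s$ be the set of edges of $H_j-F$ whose copy in $Q_s$ belongs to $Y'$.
Let $Z_s$ be the set of edges $e\in F$ such that $se$ is not a prefix of any member of $X$.
Note that $\nu(Z_s)<1$.
We claim that $\mu(Y_s\cup Z_s)<1$ for at least one such $s$.

Suppose not, and let $x\in X$.
In the sums and products below, $s$ runs over the $m$ proper prefixes of $x$.
By~\eqref{eq:light}, we have $\sum_s\mu(Y_s)=m\mu_x(Y')<(1-\delta)m$.
Hence $\sum_s\mu(Z_s)>\delta m$, and
\[
\sum_s\nu(Z_s)\geq\frac{\delta m}{T_j}\geq\frac{m}{16h^2z}=2bh^2z.
\]
Generate a random member of $X$ entry by entry: after a prefix $s$, draw the next entry from $\nu$ conditioned on avoiding $Z_s$.
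This process produces $x$ with probability
\[
\frac{\nu^m(x)}{\prod_s(1-\nu(Z_s))}\geq\nu^m(x)\exp(2bh^2z).
\]
Summing over $x\in X$ gives $\nu^m(X)\leq\exp(-2bh^2z)$, contrary to~\eqref{eq:dense}.
This proves the claim.

Fix $s$ as in the claim, and let $Y=Y_s\cup Z_s$.
This set has no edge of type $0$.
For each $e\in F\setminus Z_s$, choose $x(e)\in X$ with prefix $se$.
Neither the edges of $P_{x(e)}$ nor the links belong to $Y'$, so Observation~\ref{obs:subdivision} yields a subdivision of $H_j-Y$ in $H_{j-1}-Y'$, and therefore in $G(H)$.
An edge outside $F$ is represented by the same path as its copy in $Q_s$, which has the required properties.
An edge $e\in F\setminus Z_s$ is represented by the path for $P_{x(e)}$, all of whose colors are in $C$, extended at each end by the path for a link.
These two extensions add $2b$ vertices in total, and the induction is complete.
\end{proof}

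It remains to choose the graph $H$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an integer $k>6/\epsilon$, which determines $c$.
Let $b$ be the largest integer with $9b^{k+3}\leq p$.
For sufficiently large $p$, we have
\[
b\geq64,\qquad 2^{b^{k-1}}\geq2^{p^{1-\epsilon}}\geq p,\qquad\text{and}\qquad h^2-1=b^{2k}-1\geq p^{2-\epsilon}.
\]

\smallskip\noindent(i)
Let $N=2^{b^{k-1}}$, $n=4N^{2b+1}$, and $H=K_{n,n}$.
Since $2n\leq8^{h+1}\leq b^h$, Lemma~\ref{lem:numbers} gives $\wcol_r(G(H))\leq5r^c$ for all $r\geq1$.

Consider a coloring of $G(H)$ with $N$ colors, and apply Lemma~\ref{lem:colors} with weight $2/n^2$ on every edge.
Then $H-Y$ has more than $n^2/2$ edges.
By the pigeonhole principle, there is a set $C^*$ of at most $2b$ colors such that more than $n^2/(2N^{2b})=2nN$ of these edges are represented by paths with all colors in $C\cup C^*$.
A graph with $2n$ vertices and more than $2nN$ edges has treewidth greater than $N$, and so does each of its subdivisions.
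Moreover, $|C\cup C^*|\leq8b^{k+3}+2b\leq p$.
Thus some $p$ color classes induce a subgraph of treewidth greater than $N$.
As $N\geq p$, the coloring is not $p$-centered.

\smallskip\noindent(ii)
Let $N=2^{h^2-1}$ and $L=4h2^N$.
Let $U$ be the complete rooted $2^h$-ary tree of depth $h$, which has $2N$ leaves.
List its vertices as $u_1,\dots,u_n$ in postorder, so that the subtree below each vertex forms an interval ending with that vertex.
Let $H$ be the graph with vertex set $[L]\cup[L]^2\cup\dots\cup[L]^n$, in which a sequence of length $i$ is adjacent to its prefix of length $i'$ whenever $u_{i'}$ is a child of $u_i$.
The graph $H$ is bipartite, since it has a homomorphism to $U$.
For every $y\in[L]^n$, the nonempty prefixes of $y$ induce a copy $U_y$ of $U$.

Let $\sigma_h$ order $V(H)$ by increasing length, and let $v\in[L]^i$.
The sequences with proper prefix $v$ are greater than $v$.
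A path from $v$ can leave the set of sequences with prefix $v$ only by moving to a prefix of $v$ of some length $i'<i$ such that the parent of $u_{i'}$ has index at least $i$.
This parent is $u_i$ or an ancestor of $u_i$, so there are at most $h2^h$ such values of $i'$.
Hence $\scol_\rho(H,\sigma_h)\leq h2^h+1\leq b^{h-1}$ for all $\rho$, and Lemma~\ref{lem:numbers} gives $\scol_r(G(H))\leq5r^c$ for all $r\geq1$.

Consider a coloring of $G(H)$ with $N$ colors.
Choose $y\in[L]^n$ and a leaf of $U$ independently and uniformly at random, and let $R$ be the path from the root to that leaf in $U_y$.
Apply Lemma~\ref{lem:colors} with $\mu(e)=4\Pr[e\in E(R)]$, which has total weight $4h\leq hz$.
Then $R$ contains an edge of $Y$ with probability less than $1/4$.

Each edge of $H$ has a \defin{short end} and a \defin{long end}, the first being a prefix of the second.
Two edges are \defin{twins} if they have the same short end and their long ends differ exactly in the last entry.
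This partitions $E(H)$ into classes of $L$ mutual twins.
For $e\notin Y$, let $I(e)$ be the path representing $e$ with the short end removed.
Call an edge $e\notin Y$ \defin{paired} if it has a twin $e'\notin Y$ such that $I(e)$ and $I(e')$ have the same set of colors.
In each class, at most $2^N$ edges are neither in $Y$ nor paired.
For each $i\in[h]$, the $i$th edge of $R$ is uniformly distributed once its class is given.
So all edges of $R$ are paired with probability greater than
\[
1-\frac14-\frac{h2^N}{L}=\frac12.
\]
Hence there is a $y$ such that more than $N$ leaves of $U_y$ are joined to the root by paths of paired edges.
Two of these leaves are represented by vertices $w$ and $w'$ of the same color.
The path $R^*$ between these two leaves in $U_y$ has at most $2h$ edges, and all of them are paired.

For each edge $e$ of $R^*$, fix a twin $e'$ witnessing that $e$ is paired.
Let $J$ be the union of the paths representing all these edges $e$ and $e'$.
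Then $J$ is connected and has at most $|C|+2h\cdot2b\leq9b^{k+3}\leq p$ colors.
Every internal vertex of $R^*$ is the long end of an edge of $R^*$.
Thus every vertex of $J$ other than $w$ and $w'$ lies in $I(e)$ or $I(e')$ for some edge $e$ of $R^*$, and these two paths are disjoint and have the same colors.
Therefore no color occurs exactly once in $J$, and the coloring is not $p$-centered.
\end{proof}

\section{Upper bounds in terms of coloring numbers}\label{sec:upper}

We now give the upper bounds against which Theorems~\ref{thm:main} and~\ref{thm:radius} were compared.
The first bound below is due to Zhu~\cite{Zhu09}.
The second comes from the same greedy argument, as does the treewidth bound of Pilipczuk and Siebertz~\cite{PS21}, and we include it for completeness; for related bounds, see Li and Yang~\cite{LY26}.

\begin{thm}\label{thm:upper}
For every graph $G$ and every positive integer $p$,
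\[
\chi_p(G)\leq\min\Bigl\{\wcol_{2^{p-1}}(G),\ \scol_{2^{p-1}}(G)^p,\ (p+2)^{\wcol_{2p}(G)}\Bigr\}.
\]
In particular, $\chi_p\leq2^{\mathcal O(p)}$ in every class with polynomial weak coloring numbers, and $\chi_p\leq2^{\mathcal O(p^2)}$ in every class with polynomial strong coloring numbers.
\end{thm}

\begin{proof}
Let $r=2^{p-1}$, and let $\sigma$ be any ordering of $V(G)$.
For a vertex $v$, let $W(v)$ be the set of all $u\in\WReach_r[G,\sigma,v]$ for which there is a sequence $v=v_0,\dots,v_q=u$ with $q\leq p$ and $v_{i+1}\in\SReach_r[G,\sigma,v_i]$ for all $i<q$.
Every vertex is strongly reachable from itself, so
\[
|W(v)|\leq\min\{\wcol_r(G,\sigma),\scol_r(G,\sigma)^p\}.
\]
With this many colors, we can color $G$ greedily so that each $v$ differs in color from all other vertices of $W(v)$.

We claim that in every connected subgraph with at most $p$ colors, the color of the smallest vertex occurs only once.
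Let $J$ be a counterexample with the fewest vertices, and let $u$ be its smallest vertex.
Let $R$ be a shortest path in $J$ to $u$ from another vertex $v$ of the same color.
The interior of $R$ has at most $p-1$ colors, and by minimality each of its subpaths has a color that occurs only once.
Splitting repeatedly at such a color shows that the interior has at most $2^{p-1}-1$ vertices, so $R$ has length at most $r$.
Traverse $R$ from $v$, and let $v=v_0,\dots,v_q=u$ be the vertices that are smaller than all vertices visited before them.
Then $v_j\in W(v_i)$ whenever $i<j\leq i+p$.
If $q\leq p$, then $u$ and $v$ have different colors, and otherwise $v_0,\dots,v_p$ have $p+1$ different colors.
Both are impossible, which proves the first two bounds.

For the third bound, let $\sigma$ attain $w=\wcol_{2p}(G)$.
Greedily choose $\psi\colon V(G)\to[w]$ so that $\psi(u)\neq\psi(v)$ whenever $u\neq v$ and $u\in\WReach_{2p}[G,\sigma,v]$.
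Of any two vertices in $\WReach_p[G,\sigma,v]$, the smaller is weakly $2p$-reachable from the larger, so $\psi$ is injective on this set.
For $u\leq_\sigma v$, let $d_u(v)$ be the distance from $u$ to $v$ after deleting all vertices smaller than $u$.
Define $\phi(v)\in\{0,\dots,p,\infty\}^w$ by setting its coordinate $\psi(u)$ to $d_u(v)$ for each $u\in\WReach_p[G,\sigma,v]$, and all other coordinates to $\infty$.

Let $J$ be a connected subgraph with smallest vertex $u$.
If $d_u$ takes a value of at least $p$ on $J$, then it takes all of the values $0,\dots,p$, and so $\phi$ uses more than $p$ colors on $J$.
Otherwise, $u$ is the only vertex of $J$ whose color has $0$ in coordinate $\psi(u)$.
Hence $\phi$ is $p$-centered.
\end{proof}

\section*{Statement of AI use}
The constructions, proofs, and text of this paper were produced by Claude, an AI model developed by Anthropic.

\begin{thebibliography}{99}

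\bibitem{DFMS21}
Micha{\l} D\k{e}bski, Stefan Felsner, Piotr Micek, and Felix Schr\"oder.
\newblock Improved bounds for centered colorings.
\newblock {\em Advances in Combinatorics}, 2021:8, 2021.

\bibitem{DJPPP20}
Lo\"ic Dubois, Gwena\"el Joret, Guillem Perarnau, Marcin Pilipczuk, and Fran\c{c}ois Pitois.
\newblock Two lower bounds for $p$-centered colorings.
\newblock {\em Discrete Mathematics \& Theoretical Computer Science}, 22(4), 2020.

\bibitem{DPUY22}
Zden\v{e}k Dvo\v{r}\'ak, Jakub Pek\'arek, Torsten Ueckerdt, and Yelena Yuditsky.
\newblock Weak coloring numbers of intersection graphs.
\newblock In {\em SoCG 2022}, volume 224 of {\em LIPIcs}, pages 39:1--39:15, 2022.
\newblock \href{https://arxiv.org/abs/2103.17094}{arXiv:2103.17094}.

\bibitem{GKRSS18}
Martin Grohe, Stephan Kreutzer, Roman Rabinovich, Sebastian Siebertz, and Konstantinos Stavropoulos.
\newblock Coloring and covering nowhere dense graphs.
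\newblock {\em SIAM Journal on Discrete Mathematics}, 32(4):2467--2481, 2018.

\bibitem{HOQRS17}
Jan van den Heuvel, Patrice Ossona de Mendez, Daniel Quiroz, Roman Rabinovich, and Sebastian Siebertz.
\newblock On the generalised colouring numbers of graphs that exclude a fixed minor.
\newblock {\em European Journal of Combinatorics}, 66:129--144, 2017.

\bibitem{HLMR26}
J\k{e}drzej Hodor, Hoang La, Piotr Micek, and Cl\'ement Rambaud.
\newblock Centered colorings and weak coloring numbers in minor-closed graph classes, 2026.
\newblock \href{https://arxiv.org/abs/2603.13097}{arXiv:2603.13097}.

\bibitem{JM22}
Gwena\"el Joret and Piotr Micek.
\newblock Improved bounds for weak coloring numbers.
\newblock {\em Electronic Journal of Combinatorics}, 29(1), 2022.

\bibitem{KY03}
Hal~A. Kierstead and Daqing Yang.
\newblock Orderings on graphs and game coloring number.
\newblock {\em Order}, 20(3):255--264, 2003.

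\bibitem{LY26}
Wenwen Li and Daqing Yang.
\newblock Low treebandwidth colorings, $p$-centred colorings and generalized coloring numbers, 2026.
\newblock \href{https://arxiv.org/abs/2611.33701}{arXiv:2611.33701}.

\bibitem{MU26}
Piotr Micek and Torsten Ueckerdt.
\newblock Strong coloring numbers of grids, 2026.
\newblock \href{https://arxiv.org/abs/2610.21506}{arXiv:2610.21506}.

\bibitem{MNSW98}
Peter Bro Miltersen, Noam Nisan, Shmuel Safra, and Avi Wigderson.
\newblock On data structures and asymmetric communication complexity.
\newblock {\em Journal of Computer and System Sciences}, 57(1):37--49, 1998.

\bibitem{NO08}
Jaroslav Ne\v{s}et\v{r}il and Patrice Ossona de Mendez.
\newblock Grad and classes with bounded expansion I. Decompositions.
\newblock {\em European Journal of Combinatorics}, 29(3):760--776, 2008.

\bibitem{PS21}
Micha{\l} Pilipczuk and Sebastian Siebertz.
\newblock Polynomial bounds for centered colorings on proper minor-closed graph classes.
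\newblock {\em Journal of Combinatorial Theory, Series B}, 151:111--147, 2021.

\bibitem{Sie25}
Sebastian Siebertz.
\newblock On the generalized coloring numbers, 2025.
\newblock \href{https://arxiv.org/abs/2501.08698}{arXiv:2501.08698}.

\bibitem{Zhu09}
Xuding Zhu.
\newblock Colouring graphs with bounded generalized colouring number.
\newblock {\em Discrete Mathematics}, 309(18):5562--5568, 2009.

\end{thebibliography}

\end{document}
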